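\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\oB}{\overline B}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\C\langle x\rangle}
\newcommand{\df}[1]{{\bf #1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{M}

\title{Noncommutative polynomials describing convexifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
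A matrix polynomial $f$ in noncommuting hermitian variables, with $f(0)$ invertible, determines a free semialgebraic set $\cO_f$. Its $n$th level is the component of the origin in the set of tuples of $n\times n$ hermitian matrices at which $f$ is invertible. Such sets are rarely convex, and a central problem of the subject asks which of them become convex after a dimension-free change of variables. We solve this problem for real analytic changes of variables. If each level is diffeomorphic to a convex set, by maps that need not be related to each other, then a single real bianalytic free map carries $\cO_f$ onto the interior of a free spectrahedron. In fact $\cO_f$ is then parametrized bijectively by one noncommutative power series of infinite radius of convergence. We also determine, up to adjoining unused variables, when such a parametrization exists with bounds independent of $n$ in both directions.
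\end{abstract}

\maketitle

\section{Introduction}

Many problems of linear systems engineering take the form of a polynomial inequality in matrix unknowns, where the polynomial does not depend on the size of the matrices \cite{SIG,dOHMP}. One would like the feasible set of such a dimension-free problem to be convex. Helton and McCullough \cite{HM} proved that it is then given by a linear matrix inequality (LMI). Helton, Klep, McCullough and Vol\v ci\v c \cite{HKMV} identified the polynomials for which this happens and found them to be scarce. For instance, an irreducible hermitian scalar polynomial describing a proper convex set has degree at most two.

In practice convexity is produced by a change of variables, and to determine when this can be done is named in \cite{HKM} as a main goal of the subject. The literature concentrates on complex analytic changes of variables, in which adjoints do not occur, and finds them very rigid. A bounded circular free domain that is bianalytic to a bounded circular LMI domain is itself an LMI domain \cite{HKM}. Under genericity assumptions, birational maps between LMI domains belong to a small explicit family \cite{AHKM}. A proper analytic rational map to a convex set exists exactly when there is a plurisubharmonic rational defining function \cite{DHKMV}. In the words of \cite{HKM}, the evidence has been that ``there is no convexity beyond the obvious.''

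The substitutions used in control, such as $(P,K)\mapsto(P^{-1},KP^{-1})$ with $P=P^*$, are real analytic. Free maps of this kind have been studied locally by Klep and \v Spenko \cite{KS}. This paper solves the global convexification problem for them. The answer is the opposite of rigidity: requiring the change of variables to be dimension-free creates no obstruction at all.

\subsection{Definitions}

Let $x=(x_1,\dots,x_g)$ be freely noncommuting hermitian variables. A non-hermitian variable and its adjoint amount to two hermitian variables, so the setting of \cite{HKMV} is the case of even $g$. Let $\HH(n)$ be the space of $g$-tuples of complex hermitian $n\times n$ matrices, with norm $\|X\|=\max_j\|X_j\|$, and let $\HH=\bigcup_n\HH(n)$. The $n$th \df{level} of $S\subseteq\HH$ is $S(n)=S\cap\HH(n)$. Put
\[
B_r=\{X\in\HH:\|X\|<r\},\qquad \oB_r=\{X\in\HH:\|X\|\le r\}.
\]
\emph{Unless a level is specified, bounds, Lipschitz constants and uniform limits refer to all levels simultaneously.}

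For $f\in\Mat_\delta(\px)$ with $\det f(0)\ne0$, let $\cO_f(n)$ be the connected component of $0$ in
\[
\{X\in\HH(n):\det f(X)\neq0\}.
\]
The set $\cO_f=\bigcup_n\cO_f(n)$ is closed under direct sums and unitary conjugation. Its closure is the free invertibility set of \cite{HKMV}. If $f$ is hermitian and $f(0)\succ0$, then $\cO_f$ is the component of the origin in the solution set of $f(X)\succ0$. If $L=I-\sum_jA_jx_j$ with hermitian $A_j$, then $\cO_L$ is the interior of a \df{free spectrahedron}. The free cube $B_1$ is an example.

We write $K\Subset\cO_f$ if $K\subseteq\cO_f$ and both $\|X\|$ and $\|f(X)^{-1}\|$ are bounded on $K$. In that case the $\ve$-neighborhood of $K$ is also $\Subset\cO_f$ for some $\ve>0$.

A \df{free function} assigns an $n\times n$ matrix to each point of level $n$ in its domain, and respects direct sums and unitary conjugation. A \df{free map} is a $g$-tuple of free functions with hermitian values. It is \df{real bianalytic} if it is a real analytic diffeomorphism at each level. It is \df{entire} if it is given by a power series $\sum_w\phi_w w$ over the words in $x$, with $\phi_w\in\C^g$ and $\sum_w\|\phi_w\|t^{|w|}<\infty$ for all $t>0$.

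A \df{parametrization} of $\cO_f$ is an entire bijection $\phi:\HH\to\cO_f$ such that for every $r$,
\begin{itemize}
\item $\phi(\oB_r)\Subset\cO_f$; and
\item on $\phi(\oB_r)$ the map $\phi^{-1}$ is Lipschitz and is a uniform limit of polynomials.
\end{itemize}
The parametrization is \df{uniform} if every $K\Subset\cO_f$ lies in some $\phi(\oB_r)$.

\subsection{Main results}

\begin{thm}\label{t:main}
Let $f\in\Mat_\delta(\px)$ with $\det f(0)\neq0$. The following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item for every $n$, the set $\cO_f(n)$ is diffeomorphic to a convex open set;
\item a real bianalytic free map carries $\cO_f$ onto the interior of a free spectrahedron;
\item $\cO_f$ has a parametrization.
\end{enumerate}
\end{thm}

\begin{proof}
A parametrization $\phi$ has invertible derivative everywhere, since its inverse is locally Lipschitz. Following $\phi^{-1}$ by $\tanh$ in each coordinate therefore gives a real bianalytic free map onto $B_1$. So (iii) implies (ii), which clearly implies (i). That (i) implies (iii) is proved in Section \ref{s:main}.
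\end{proof}

Call $\cO_f$ \df{convexifiable} if these conditions hold. Condition (i) says only that $\cO_f(n)$ is diffeomorphic to $\R^{gn^2}$. No compatibility with direct sums or unitary conjugation is assumed, although actions of compact groups on Euclidean space need not be linearizable \cite{PR}. In particular, $\cO_f$ is convexifiable whenever its levels are star-shaped. Any two convexifiable sets in $g$ variables are real bianalytically equivalent, so the spectrahedron in (ii) may be prescribed.

If $f$ is regarded as a polynomial in additional variables that it does not involve, the criterion becomes homotopical.

\begin{cor}\label{c:contr}
The set $\cO_f$ becomes convexifiable after adjoining unused variables if and only if all its levels are contractible. Two unused variables suffice.
\end{cor}

\begin{proof}
See Subsection \ref{ss:end}.
\end{proof}

The second main result concerns uniform parametrizations. Say that $\cO_f$ is \df{uniformly contractible} if for every $K\Subset\cO_f$ there are polynomial free maps $p_t$, depending polynomially on $t$, with
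\[
p_0=\id,\qquad p_1=0,\qquad \bigcup_{0\le t\le1}p_t(K)\Subset\cO_f.
\]
It is \df{uniformly star-shaped} if one can always take $p_t=(1-t)\id$. Write $\cO_f\times\HH$ for the set obtained by adjoining $g$ unused variables.

\begin{thm}\label{t:unif}
Let $f\in\Mat_\delta(\px)$ with $\det f(0)\ne0$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $\cO_f$ is uniformly star-shaped, then it has a uniform parametrization.
\item $\cO_f\times\HH$ has a uniform parametrization if and only if $\cO_f$ is uniformly contractible.
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{s:unif}.
\end{proof}

Truncating a uniform parametrization gives a polynomial change of variables that works, up to a prescribed tolerance, for all matrix sizes at once.

\begin{cor}\label{c:poly}
Let $q\in\Mat_\delta(\px)$ be hermitian and homogeneous of positive degree. Then $\{X:q(X)\prec I\}$ has a uniform parametrization. For every $\ve>0$ there is a polynomial free map $p$, bi-Lipschitz on $B_1$, such that
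\[
\{X:\|X\|\le1/\ve,\ q(X)\preceq(1-\ve)I\}\subseteq p(B_1)\subseteq\{X:q(X)\prec I\}.
\]
\end{cor}

\begin{proof}
See Section \ref{s:unif}.
\end{proof}

Both theorems apply to matrix rational functions that are regular and invertible at $0$, because their invertibility sets are those of linear pencils \cite[Appendix A]{HKMV}. They are existence theorems. We do not claim that the exact change of variables can be chosen rational, or that it extends to the boundary.

\subsection{Reader's guide}

A free function that vanishes outside a bounded set is zero, since $X$ is a direct summand of points of arbitrarily large norm. So the usual cutoff functions of differential topology are unavailable. Section \ref{s:prelim} replaces them by quasicentral approximate units, a tool that Loring and Shulman \cite{LS} used to lift homogeneous norm inequalities. It also contains a free form of the Carleman--Whitney approximation argument \cite{Whi}. Theorem \ref{t:unif} is proved in Section \ref{s:unif}, following the pattern of Brown's monotone union theorem \cite{Bro} and Mazur's stable equivalence theorem \cite{Maz}. Theorem \ref{t:main} is proved in Section \ref{s:main} by induction on the matrix size, using Stallings' engulfing \cite{Sta} in the orbit space of irreducible tuples. Engulfing was applied to the linearization of group actions by Connell, Montgomery and Yang \cite{CMY}. Section \ref{s:ex} gives examples.

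\section{Preliminaries}\label{s:prelim}

\subsection{Smooth free maps}

For a free function $F$ on $\HH$ that is $C^1$ at each level, set
\[
\|F\|_r=\sup_{X\in\oB_r}\big(\|F(X)\|+\|DF(X)\|\big).
\]
Let $\cA$ be the closure of $\px$ with respect to these seminorms. It is a Fr\'echet algebra containing the entire functions; similar algebras appear in \cite{JLS}. For $F\in\cA$, both $F$ and $DF$ are bounded and uniformly continuous on every $\oB_r$.

Let $\cM$ be the space of free maps with coordinates in $\cA$. Let $\cG$ be the set of bijections $\gamma$ of $\HH$ with $\gamma,\gamma^{-1}\in\cM$. Call $\zeta\in\cM$ \df{tame} if $\zeta$ and $D\zeta$ are bounded on $\HH$. We also view $\zeta$ as a vector field, and write $\exp\zeta$ for its time-one map. A function $\chi:\R\to\R$ acts on $\HH$ by $\chi(X)=(\chi(X_1),\dots,\chi(X_g))$.

\begin{lem}\label{l:calc}\mbox{}
\begin{enumerate}[label={\rm(\arabic*)}]
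\item Composition is a continuous map $\cA\times\cM\to\cA$. In particular, $\cG$ is a group.
\item If $\chi:\R\to\R$ is smooth and $u\in\Mat_k(\cA)$ is hermitian, then $\chi(u)\in\Mat_k(\cA)$. Thus $\chi\in\cM$, and $\chi\in\cG$ if $\chi$ is a diffeomorphism. If $\chi$ has compact support, then $F\circ\chi$ is tame for every $F\in\cM$.
\item If $\zeta$ is tame and $\|D\zeta\|\le\frac12$, then $\id+\zeta\in\cG$.
\item If $\zeta$ is tame, then the $N$-fold iterate $\gamma_N$ of $\id+\zeta/N$ lies in $\cG$ for large $N$, and $\gamma_N^{\pm1}\to\exp(\pm\zeta)$ uniformly on $\HH$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $F_k\to F$ and $G_k\to G$, then the chain rule and the uniform continuity of $F$ and $DF$ give $\|F_k\circ G_k-F\circ G\|_r\to0$. Taking $F_k$ and $G_k$ to be polynomials shows $F\circ G\in\cA$.

(2) Membership in $\cA$ can be tested on one ball at a time, so assume that $\chi$ has compact support. The exponential series shows $e^{isu}\in\Mat_k(\cA)$, and Duhamel's formula gives $\|De^{isu}\|\le|s|\,\|Du\|$ pointwise. Hence
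\begin{equation}\label{e:fourier}
\chi(u)=\int\widehat\chi(s)e^{isu}\,ds
\end{equation}
converges in $\Mat_k(\cA)$. For $u=x_j$, the function and its derivative are bounded on all of $\HH$ by $\int(1+|s|)|\widehat\chi(s)|\,ds$.

(3) By the contraction principle, $\id+\zeta$ has a $C^1$ inverse $u$ with $\|Du\|\le2$. The maps $u_0=\id$, $u_{k+1}=\id-\zeta\circ u_k$ lie in $\cM$ and converge uniformly to $u$. Moreover
\[
\|Du_{k+1}-Du\|\le\tfrac12\|Du_k-Du\|+2\|D\zeta\circ u_k-D\zeta\circ u\|,
\]
and the last term tends to $0$ uniformly on balls. So $u_k\to u$ in $\cM$.

(4) The first assertion follows from (3). The maps $(\id+\zeta/N)^{\pm1}$ differ by $O(N^{-2})$ from $\exp(\pm\zeta/N)$, whose Lipschitz constants are $1+O(N^{-1})$. So the $N$-fold iterates differ by $O(N^{-1})$.
\end{proof}

The definitions of $\cO_f$ and $\Subset$ make sense for any $f\in\Mat_\delta(\cA)$ with $f(0)$ invertible, and we use them in this generality. If $\gamma\in\cG$ and $\gamma(0)\in\cO_f$, then
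\begin{equation}\label{e:pull}
\gamma^{-1}(\cO_f)=\cO_{f\circ\gamma},\qquad K\Subset\cO_{f\circ\gamma}\iff\gamma(K)\Subset\cO_f.
\end{equation}

\subsection{Cutting off vector fields}

Let $\fC_\rho$ be the $C^*$-algebra of free functions on $\oB_\rho$ that are uniform limits of polynomials. The next lemma modifies a vector field away from a given set so that its flow does not leave $\cO_f$.

\begin{lem}\label{l:cut}
Let $f\in\Mat_\delta(\cA)$, let $S,K\Subset\cO_f$ be contained in $B_{\rho-2}$, and let $\eta$ be a $g$-tuple of hermitian elements of $\fC_\rho$. There are a hermitian $e\in\fC_\rho$ with $e=I$ on $S$, and an $\ve>0$, such that
\[
(\exp\zeta)(K)\Subset\cO_f
\]
for every tame $\zeta$ with $\|\zeta-e\eta e\|\le\ve$ on $\oB_\rho$.
\end{lem}

\begin{proof}
Choose $c>0$ with $f^*f\succ2cI$ on $S\cup K$. Take smooth real functions $a,b$ such that $a=1$ on $(-\infty,c]$, $a=0$ on $[2c,\infty)$, $b(t)=0$ for $|t|\le\rho-2$, and $b(t)=1$ for $|t|\ge\rho-1$. Then
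\[
w=a(f^*f)\oplus b(x_1)\oplus\dots\oplus b(x_g)
\]
is a matrix over $\cA$. It vanishes near each point of $S\cup K$, and
\begin{equation}\label{e:w}
\|w(X)\|<1\quad\Longrightarrow\quad\|X\|<\rho-1\ \text{ and }\ f(X)^*f(X)\succ cI.
\end{equation}

For $u\in\cA$ put $\partial_\eta u(X)=Du(X)[\eta(X)]$. If $u$ is a word, this is a sum of terms $v\eta_jv'$ with words $v,v'$. Since $\|\partial_\eta u\|\le\|u\|_\rho\|\eta\|$, we have $\partial_\eta u\in\fC_\rho$ for all $u\in\cA$.

Let $\mathfrak I$ be the closed ideal of elements of $\fC_\rho$ that vanish on $S$. It has a quasicentral approximate unit \cite{Arv}. That is, there is a net $0\preceq e_\alpha\preceq I$ with $I-e_\alpha\in\mathfrak I$ such that
\[
\|e_\alpha v\|\to0\quad(v\in\mathfrak I),\qquad\|e_\alpha v-ve_\alpha\|\to0\quad(v\in\fC_\rho).
\]
The second property gives $\partial_{e_\alpha\eta e_\alpha}u-e_\alpha(\partial_\eta u)e_\alpha\to0$ for words $u$, and then by density for all $u\in\cA$. The entries of $\partial_\eta w$ lie in $\mathfrak I$. Therefore $\partial_{e_\alpha\eta e_\alpha}w\to0$.

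We can thus choose $e=e_\alpha$ and $\ve$ so that $\|\partial_\zeta w\|\le\frac12$ on $\oB_\rho$ for every $\zeta$ as in the statement. A trajectory of $\zeta$ starting in $K$ satisfies $\|w(X(t))\|\le t/2$ for as long as it stays in $\oB_\rho$. By \eqref{e:w}, up to time $1$ it stays in $B_{\rho-1}$ and satisfies $f^*f\succ cI$. In particular it stays in the component $\cO_f$.
\end{proof}

\subsection{From smooth maps to power series}

\begin{prop}\label{p:entire}
Let $\phi_k\in\cG$ and $r_k\uparrow\infty$. Suppose that $\phi_{k+1}=\phi_k$ on $\oB_{r_k}$, that $\phi_k(\oB_{r_k})\Subset\cO_f$, and that these sets cover $\cO_f$. Then $\cO_f$ has a parametrization. It has a uniform one if every $K\Subset\cO_f$ lies in some $\phi_k(\oB_{r_k})$.
\end{prop}

\begin{proof}
Say that a map is \emph{locally in $\cG$} if it agrees on each ball with some element of $\cG$. The limit $\Phi=\lim\phi_k$ is a bijection $\HH\to\cO_f$ that is locally in $\cG$. We need two facts.

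\smallskip
(a) \emph{Let $\Psi$ be locally in $\cG$, let $r>0$ and $0<\ve\le\frac12$. If $p\in\cM$ is close enough to $\Psi$, then there is $\sigma\in\cG$ such that $\Psi\circ\sigma=p$ on $\oB_r$, and $\sigma-\id$ and its derivative are bounded by $\ve$ on $\HH$.}

Let $\gamma\in\cG$ agree with $\Psi$ on $\oB_{r+2}$. Let $\chi\in C_c^\infty(\R)$ be the identity on $[-r,r]$, with values in $[-r-1,r+1]$. Put
\[
\sigma=\id+(\gamma^{-1}\circ p-\id)\circ\chi.
\]
By Lemma \ref{l:calc}(1), $\|\gamma^{-1}\circ p-\id\|_{r+1}\to0$ as $p\to\Psi$. This gives the bounds, and $\sigma\in\cG$ by Lemma \ref{l:calc}(3). For $X\in\oB_r$ we have $\sigma(X)=\gamma^{-1}(p(X))\in\oB_{r+1}$, so $\Psi(\sigma(X))=p(X)$.

\smallskip
(b) \emph{If $F\in\cM$ vanishes on $\oB_{3k}$, then $F$ is a limit in $\cM$ of entire maps $q$ with $\|q(Z)\|\le2^{-k}$ for all tuples $Z$ of complex, not necessarily hermitian, matrices with $\|Z\|\le k$.}

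Let $\chi\in C_c^\infty(\R)$ be the identity on $[-2k,2k]$, with values in $[-3k,3k]$. Then $F\circ\chi=0$. The functions
\[
\chi_j(z)=\sqrt{j/\pi}\int e^{-j(z-t)^2}\chi(t)\,dt
\]
are entire, and $\chi_j\to\chi$ in $\cM$ by \eqref{e:fourier} and dominated convergence. Also
\[
\chi_j(z)-z=\sqrt{j/\pi}\int_{|t|\ge2k}e^{-j(z-t)^2}(\chi(t)-t)\,dt,
\]
and $\operatorname{Re}(z-t)^2\ge t^2/4$ when $|z|\le k$ and $|t|\ge2k$. So $\chi_j(z)\to z$ uniformly for $|z|\le k$. By von Neumann's inequality, $\chi_j(Z)\to Z$ uniformly for $\|Z\|\le k$. Now choose a polynomial map $P$ close to $F$, then choose $j$ large, and put $q=P-P\circ\chi_j$. This map is close to $F-F\circ\chi=F$ and has the required bound.

\smallskip
We construct $\sigma_k\in\cG$ and entire maps $p_k$ such that $\sigma_k-\id$ and its derivative are bounded by $4^{-k}$, and
\[
\Phi\circ\Sigma_k=p_k\ \text{ on }\oB_{3k},\qquad\text{where }\Sigma_k=\sigma_1\circ\dots\circ\sigma_k.
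\]
For $k=1$ apply (a) to a polynomial map $p_1$ close to $\Phi$. Given step $k$, apply (b) to $F=\Phi\circ\Sigma_k-p_k$. This yields $q_k$ such that $p_{k+1}=p_k+q_k$ is as close as we like to $\Phi\circ\Sigma_k$. Then (a) supplies $\sigma_{k+1}$.

For a word $w=x_{j_1}\cdots x_{j_d}$, evaluate $q_k$ at the $(d+1)\times(d+1)$ matrices $Z_j=k\sum_{i:\,j_i=j}E_{i,i+1}$. The $(1,d+1)$ entry shows that the coefficient of $w$ in $q_k$ is bounded by $2^{-k}k^{-d}$. Hence $\phi=p_1+\sum_kq_k=\lim p_k$ is entire.

The maps $\Sigma_k$ satisfy $\|\Sigma_k-\id\|\le\frac13$ and $\|D\Sigma_k-I\|\le e^{1/3}-1<\frac12$, and so $\|\Sigma_{k+1}-\Sigma_k\|\le\frac32\,4^{-k-1}$. They therefore converge uniformly to a map $\sigma$ such that $\sigma-\id$ is bounded by $\frac13$ and is $\frac12$-Lipschitz. Thus $\sigma$ is bijective, $\sigma^{-1}$ is $2$-Lipschitz, and $\Sigma_k^{-1}\to\sigma^{-1}$ uniformly. Finally, $\phi=\Phi\circ\sigma$, and $\sigma^{\pm1}(\oB_r)\subseteq\oB_{r+1}$. On $\phi(\oB_r)$ we have $\phi^{-1}=\sigma^{-1}\circ\phi_k^{-1}$ for large $k$. All the assertions follow.
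\end{proof}

\section{Proof of Theorem \ref{t:unif}}\label{s:unif}

Call $\cO_f$ \df{compressible} if for all $K\Subset\cO_f$ and $\ve>0$ there are polynomial vector fields $\eta_1,\dots,\eta_m$ with the following property. Flowing along $\eta_1,\dots,\eta_m$ in turn, each for unit time, carries $K$ into $B_\ve$, and the set swept out on the way is $\Subset\cO_f$.

\begin{prop}\label{p:compress}
If $\cO_f$ is compressible, then it has a uniform parametrization.
\end{prop}

\begin{proof}
Fix $\ve>0$ with $\oB_{2\ve}\Subset\cO_f$. We claim that for each $K\Subset\cO_f$ there is $\gamma\in\cG$ with
\begin{equation}\label{e:cell}
K\subseteq\gamma(B_\ve),\qquad\gamma(\oB_{2\ve})\Subset\cO_f.
\end{equation}
Let $\eta_1,\dots,\eta_m$ carry $K$ into $B_{\ve/2}$, and let $S\Subset\cO_f$ be a neighborhood of fixed positive width of the set swept out. By Gronwall's inequality there is $\theta>0$ such that, whenever $\zeta_1,\dots,\zeta_m$ are tame and $\|\zeta_i+\eta_i\|\le\theta$ on $S$, the map
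\[
\Gamma=\exp\zeta_1\circ\dots\circ\exp\zeta_m
\]
satisfies $\Gamma^{-1}(K)\subseteq B_{3\ve/4}$.

Every hermitian tuple in $\fC_\rho$ is a uniform limit on $\oB_\rho$ of tame fields. Indeed, a polynomial map $p$ agrees there with $p\circ\chi$ if $\chi\in C_c^\infty(\R)$ is the identity on $[-\rho,\rho]$. So we can choose $\zeta_m,\dots,\zeta_1$ in this order, each time applying Lemma \ref{l:cut} to $S$, to $\eta=-\eta_i$, and to the current image of $\oB_{2\ve}$. We obtain $\Gamma$ as above with $\Gamma(\oB_{2\ve})\Subset\cO_f$. By Lemma \ref{l:calc}(4), there is $\gamma\in\cG$ with $\gamma^{\pm1}$ uniformly as close as we like to $\Gamma^{\pm1}$. This proves \eqref{e:cell}.

Put $\phi_1=\id$ and $r_1=\ve$. Given $\phi_k\in\cG$ with $\phi_k(\oB_{r_k})\Subset\cO_f$, choose $\gamma$ as in \eqref{e:cell} for
\[
K=\phi_k(\oB_{r_k})\cup\{X\in\cO_f:\|X\|\le k,\ \|f(X)^{-1}\|\le k\}.
\]
Choose $r_{k+1}>r_k+1$ with $\phi_k^{-1}(K)\subseteq\oB_{r_{k+1}}$. Let $\tau$ be a diffeomorphism of $\R$ that is the identity on $[-\ve,\ve]$ and maps the bounded set $\gamma^{-1}(\phi_k(\oB_{r_{k+1}}))$ into $\oB_{2\ve}$. Set
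\[
\phi_{k+1}=\gamma\circ\tau\circ\gamma^{-1}\circ\phi_k.
\]
Then $\phi_{k+1}=\phi_k$ on $\phi_k^{-1}(K)\supseteq\oB_{r_k}$, and $K\subseteq\phi_{k+1}(\oB_{r_{k+1}})\Subset\cO_f$. Proposition \ref{p:entire} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
(1) The single field $-Tx$, for large $T$, shows that $\cO_f$ is compressible.

(2) Suppose $\cO_f$ is uniformly contractible, and denote the unused variables by $z$. It suffices to compress sets $K\times\oB_r$ with $K\Subset\cO_f$. Take $p_t$ for $K$, a fine partition $0=t_0<\dots<t_m=1$, and a large $T$. Flow in turn along
\[
(0,-Tz),\qquad(0,x),\qquad\big(p_{t_i}(z)-p_{t_{i-1}}(z),\,0\big)\quad(i=1,\dots,m),\qquad(0,-Tz).
\]
The first two flows take $(X,Z)$ to $(X,X+Z')$ with $Z'=e^{-T}Z$. During the next $m$ flows, the first component runs along the polygon with vertices $p_{t_i}(X+Z')-Z'$. This polygon is uniformly close to the path $p_t(X)$ and ends at $-Z'$. The last flow makes the second component small. Hence $\cO_f\times\HH$ is compressible, and Proposition \ref{p:compress} applies.

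Conversely, let $\phi$ be a uniform parametrization of $\cO_f\times\HH$ and let $K\Subset\cO_f$. Let $H_t(X)$ be the first component of
\[
\phi\big((1-t)\phi^{-1}(X,0)+t\phi^{-1}(0,0)\big).
\]
Then $H_0=\id$, $H_1=0$ and $\bigcup_tH_t(K)\Subset\cO_f$. On $[0,1]\times K$, the map $H$ is a uniform limit of polynomial families $q_t$. For a close enough approximation, $p_t=q_t+(1-t)(\id-q_0)-tq_1$ is the required contraction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poly}]
Let $f=I-q$ and $d=\deg q$. Since $f(tX)=(1-t^d)I+t^df(X)$, the set $\{q\prec I\}$ equals $\cO_f$ and is uniformly star-shaped. Let $\phi$ be a uniform parametrization. Choose $r$ so that $\phi(\oB_r)$ contains the set on the left of the asserted inclusions. Choose $c>0$ with $\|\phi(X)-\phi(Y)\|\ge c\|X-Y\|$ on $\oB_{r+1}$.

Take a polynomial map $p$ with $\|p-\phi\|_{r+1}<c/2$ and $p(\oB_{r+1})\subseteq\cO_f$. It is bi-Lipschitz on $\oB_{r+1}$. For $X\in\oB_r(n)$, the linear homotopy from $\phi$ to $p$ omits the value $\phi(X)$ on the boundary of $B_{r+1}(n)$. By invariance of degree, $\phi(X)\in p(B_{r+1})$. It remains to rescale the variables.
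\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

If $g=1$, then $\cO_f$ consists of the matrices with spectrum in the interval $\cO_f(1)$. It is uniformly star-shaped, and Theorem \ref{t:unif} applies. So assume $g\ge2$.

The words invariant and equivariant refer to unitary conjugation, and simply connected spaces are understood to be connected. Let $R_n\subseteq\HH(n)$ be the set of tuples that are unitarily equivalent to a nontrivial direct sum. Thus $R_1=\varnothing$, while $R_n$ is a closed semialgebraic cone for $n\ge2$. Every element of $\cG$ maps $R_n$ onto itself.

\subsection{Admissible sets}

For $f\in\Mat_\delta(\cA)$, call $\cO_f$ \df{admissible} if
\begin{enumerate}[label={\rm(A\arabic*)}]
\item $X\oplus Y\in\cO_f$ implies $X,Y\in\cO_f$;
\item $\cO_f(1)$ is diffeomorphic to $\R^g$; and
\item for $n\ge2$, the set $\cO_f(n)$ is contractible, and each of its compact subsets lies in an invariant compact $C\subseteq\cO_f(n)$ with $\cO_f(n)\setminus C$ simply connected.
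\end{enumerate}
Admissibility is preserved by the pullbacks \eqref{e:pull}. For (A2), recall that $C^1$ diffeomorphic smooth manifolds are diffeomorphic.

\begin{lem}\label{l:adm}
If $f$ is a matrix polynomial satisfying condition {\rm(i)} of Theorem \ref{t:main}, then $\cO_f$ is admissible.
\end{lem}

\begin{proof}
Property (A2) and contractibility are immediate. The block diagonal points $X\oplus Y$ of $\cO_f(k+l)$ form the fixed set of conjugation by $I_k\oplus(-I_l)$. By Smith's theorem, the fixed set of a smooth involution of a contractible manifold is mod $2$ acyclic \cite[Chapter III]{Bre}, hence connected. So $X\oplus Y$ is joined to $0$ by a block diagonal path on which $f$ is invertible. This gives (A1).

The function $\sum_j\tr X_j^2+|\det f(X)|^{-2}$ on $\cO_f(n)$ is smooth, invariant and proper. Being semialgebraic, it has finitely many critical values. Let $W_c$ be the set where it exceeds $c$. For $c'>c$ beyond the critical values, the inclusion $W_{c'}\subseteq W_c$ is a homotopy equivalence. For $n\ge2$ and large $c'$, this inclusion factors through a simply connected set, namely the complement of a closed ball in $\cO_f(n)\cong\R^{gn^2}$. Thus $W_c$ is simply connected for all large $c$, which gives (A3).
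\end{proof}

\subsection{From one level to all levels}

A \df{push} of a manifold is a finite composition of time-one maps of compactly supported smooth vector fields. Pushes form a group. A push of an open subset is extended by the identity. A push of an invariant open subset of $\HH(n)$ is \df{equivariant} if the vector fields can be chosen equivariant.

\begin{lem}\label{l:ext}
Let $f\in\Mat_\delta(\cA)$, let $K\Subset\cO_f$, and let $\psi$ be an equivariant push of $\cO_f(n)\setminus(R_n\cup\oB_r)$. Then $\psi$ is the limit, uniformly on compact subsets of $\HH(n)$, of maps $\gamma\in\cG$ with $\gamma=\id$ on $\oB_r$ and $\gamma(K)\Subset\cO_f$.
\end{lem}

\begin{proof}
Composition is continuous in the compact-open topology and $K$ is arbitrary, so we may assume $\psi=\exp\xi$ for a single field $\xi$. Let $S$ be its support. Choose $r'>r$ with $S\cap\oB_{r'}=\varnothing$, and an arbitrarily large $\rho>r'$ with $S\cup K\subseteq B_{\rho-2}$.

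Let $\fB$ be the $C^*$-algebra of continuous functions on $\oB_\rho(1)\cup\dots\cup\oB_\rho(n)$ that are free within these levels. It is a $C^*$-subalgebra of $\bigoplus_{k\le n}C(\oB_\rho(k),\Mat_k(\C))$, so each of its irreducible representations is contained in a point evaluation. A point evaluation is a direct sum of evaluations at irreducible tuples. Those are irreducible already on $\px$, and two of them are equivalent on $\px$ only if the tuples are unitarily equivalent.

We use Kaplansky's Stone--Weierstrass theorem \cite[Section 11.1]{Dix}: a $C^*$-subalgebra of a type I $C^*$-algebra is the whole algebra if restriction to it preserves irreducibility and inequivalence of irreducible representations. It shows that the restriction map $\fC_\rho\to\fB$ is onto.

Let $\mathfrak J\subseteq\fC_\rho$ be the ideal of functions vanishing on $\oB_{r'}$. Its image is a closed ideal of $\fB$ containing the elements $(|x_j|-r')_+$, so no evaluation outside $\oB_{r'}$ annihilates it. A closed ideal is the intersection of the primitive ideals containing it. Hence the image contains every element of $\fB$ that vanishes on $\oB_{r'}$.

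Since $\xi$ is equivariant and vanishes on $R_n$, its coordinates become elements of $\fB$ when extended by zero to the lower levels. So there is a hermitian tuple $\eta$ in $\mathfrak J$ with $\eta=\xi$ on $\oB_\rho(n)$. Let $e$ be given by Lemma \ref{l:cut}. Then $e\eta e$ also vanishes on $\oB_{r'}$ and equals $\xi$ on $\oB_\rho(n)$.

Take a polynomial map $p$ with $\|p-e\eta e\|\le\theta$ on $\oB_\rho$. Let $\chi_0,\chi_1\in C_c^\infty(\R)$ be the identity on $[-r,r]$ and $[-\rho,\rho]$, respectively, with $|\chi_0|\le r'$. The field
\[
\zeta=p\circ\chi_1-p\circ\chi_0
\]
is tame and vanishes on $\oB_r$. Since $\|p\circ\chi_0\|\le\theta$, we have $\|\zeta-e\eta e\|\le2\theta$ on $\oB_\rho$. For small $\theta$, Lemma \ref{l:cut} gives $(\exp\zeta)(K)\Subset\cO_f$. By Gronwall's inequality with the Lipschitz constant of $\xi$, the map $\exp\zeta$ is within $O(\theta)$ of $\psi$ on $B_{\rho-2}(n)$. The maps $\gamma_N$ of Lemma \ref{l:calc}(4), for large $N$, have the required properties.
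\end{proof}

\subsection{Engulfing}

We use Stallings' engulfing theorem in the following smooth form. A pair $(M,U)$ is $p$-connected if its relative homotopy vanishes in degrees at most $p$.

\begin{lem}\label{l:sta}
Let $M$ be a smoothly triangulated $m$-manifold without boundary, and let $U\subseteq M$ be open.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If a closed subpolyhedron $Y$ collapses in finitely many steps to $Y_0\subseteq U$, then $Y\subseteq h(U)$ for some push $h$.
\item Let $p\le m-3$ and let $(M,U)$ be $p$-connected. If $P$ is a closed subpolyhedron of dimension at most $p$ and $P\setminus U$ is compact, then $P\subseteq h(U)$ for some push $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After subdividing, it is enough to treat one elementary simplicial collapse. Thus $Y=Y_0\cup\Delta$, where $\Delta$ is a simplex with barycentric coordinates $t_0,\dots,t_k$, and $\Delta\cap Y_0=\{\mu=0\}$ for $\mu=\min(t_1,\dots,t_k)$. Choose $\ve>0$ with $\Delta\cap\{\mu<\ve\}\subseteq U$.

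The constant field $\dot t_0=k$, $\dot t_1=\dots=\dot t_k=-1$ on $\Delta$ extends smoothly to $M$, because $\Delta$ is smoothly embedded. Multiply it by a nonnegative function that equals $1$ on $\Delta\cap\{\mu\ge\ve\}$ and has compact support disjoint from $Y_0$. The resulting flow fixes $Y_0$, keeps $\Delta$ inside itself, and at time one maps $\Delta$ into $\{\mu<\ve\}$. Let $h$ be the inverse of the time-one map.

(2) With a piecewise linear homeomorphism in place of a push, this is \cite[Theorem 3.1]{Sta}; see also \cite[Section 4.2]{Rus}. The homeomorphism is obtained there as a finite composition of homeomorphisms, each supplied by the piecewise linear form of (1). Using (1) at those steps gives a push.
\end{proof}

In the next lemma all sets lie in one level $n\ge2$, and $R=R_n$.

\begin{lem}\label{l:top}
Let $0<r<s$, and let $O\supseteq\oB_s$ be an invariant contractible open subset of $\HH(n)$ such that $B_s\setminus R\to O\setminus R$ induces an isomorphism in integral homology. Let $C\subseteq O$ be invariant and compact, with
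\[
\oB_r\subseteq C,\qquad C\cap R\subseteq B_s,\qquad O\setminus C\ \text{ simply connected}.
\]
Then $C\subseteq\psi(B_s)$ for some equivariant push $\psi$ of $O\setminus(R\cup\oB_r)$.
\end{lem}

\begin{proof}
The connected group $G=\operatorname{PU}(n)$ acts freely off $R$. For an invariant set $W$ write $[W]=(W\setminus R)/G$. Then $[O]$ is a smooth manifold of dimension $m=(g-1)n^2+1\ge5$. Put $V=[O\setminus C]$.

\smallskip
\emph{Step 1: $[B_s]\to[O]$ is a homotopy equivalence, and $([O],V)$ is $2$-connected.}
The tuples with a reducing subspace of dimension $k$ form the image of a vector bundle of rank $g(k^2+(n-k)^2)$ over a Grassmannian of real dimension $2k(n-k)$. So $R$ has codimension at least $2(g-1)(n-1)$.

If $(g,n)\ne(2,2)$, this is at least $4$. By transversality, removing $R$ from an open set does not change $\pi_0$, $\pi_1$ or $\pi_2$. So $O\setminus R$ and $B_s\setminus R$ are $2$-connected, and $O\setminus(C\cup R)$ is simply connected. By Whitehead's theorem $B_s\setminus R\to O\setminus R$ is a homotopy equivalence, and by the homotopy sequence $(O\setminus R,O\setminus(C\cup R))$ is $2$-connected. Relative homotopy groups of invariant pairs are unchanged on passing to the base of a principal bundle. This gives the claim.

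If $g=n=2$, an orbit is determined by the traces of $X_1,X_2$ and the real Gram matrix of their traceless parts. Thus $\HH(2)/G$ is the product of $\R^2$ and the cone of positive semidefinite real $2\times2$ matrices. This is a topological manifold whose boundary is $R/G$. Its interior is contractible, and is homeomorphic to $[B_s]$ by radial scaling. For a connected invariant open set $W$, the interior $[W]$ of $W/G$ is homotopy equivalent to $W/G$. Moreover $\pi_1(W)\to\pi_1(W/G)$ is onto, because the orbits are connected \cite[Section II.6]{Bre}. So $[O]$ and $V$ are simply connected. The lowest nonzero group $H_i([O],[B_s])$, if there were one, would survive in the relative Serre spectral sequence and contradict $H_*(O\setminus R,B_s\setminus R)=0$. Hence $[O]$ is contractible, and the claim follows again.

\smallskip
Now work in $M=[O\setminus\oB_r]$, which contains $V$. For $r<t\le s$ put
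\[
U_t=[B_t\setminus\oB_r],\qquad Q_t=[\oB_t\setminus\oB_r].
\]
Choose $r<\lambda<\mu<\nu<s$ with $C\cap R\subseteq B_\lambda$. Then
\begin{equation}\label{e:cpt}
M\setminus(U_\lambda\cup V)=(C\setminus B_\lambda)/G\quad\text{is compact}.
\end{equation}
Since $R$ is a cone containing $0$, radial scaling shows that deleting $[\oB_t]$, for $t<s$, does not change the homotopy type of $[O]$ or $[B_s]$. By Step 1, $(M,V)$ is $2$-connected, and $(M\setminus Q_\nu,U_s\setminus Q_\nu)$ is $p$-connected for every $p$.

\smallskip
\emph{Step 2: two complementary complexes.}
Take a smooth triangulation $T$ of $M$ so fine that every simplex meeting $Q_\lambda$ lies in $U_\mu$, and every simplex meeting $Q_\mu$ lies in $U_\nu$. Let $T_0$ be the subcomplex of simplices contained in $U_\mu$; it covers $Q_\lambda$. In the barycentric subdivision $T'$, color the barycenter of $\Delta\in T$ red if $\dim\Delta\le2$ and $\Delta\notin T_0$, and blue otherwise. A simplex of $T'$ is called red or blue if all its vertices are.

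The union $A$ of the red simplices has dimension at most $2$ and misses $|T_0|$. So $A\setminus V$ is compact by \eqref{e:cpt}. If a blue simplex has a vertex in $|T_0|$, then it lies in $U_\nu$. Every other blue simplex comes from a chain of simplices of dimension at least $3$, and so has dimension at most $m-3$.

\smallskip
\emph{Step 3: engulfing.}
Lemma \ref{l:sta}(2) gives a push $h_1$ of $M$ with $A\subseteq h_1(V)$. Let $C_1=h_1(M\setminus V)$, and let $F$ be the subcomplex of $T'$ generated by the simplices that meet $C_1$. As $h_1$ has compact support, $C_1\setminus U_\lambda$ is compact. So all but finitely many simplices of $F$ lie in $U_\mu$.

Let $P$ be the part of the union of the blue simplices of $F$ that lies outside $Q_\nu$. It is a closed subpolyhedron of $M\setminus Q_\nu$ of dimension at most $m-3$, and $P\setminus U_s$ is compact. Lemma \ref{l:sta}(2) gives a push $h_2$ of $M\setminus Q_\nu$ with $Q_\nu\cup P\subseteq h_2(U_s)$. Let $F_0$ be the subcomplex of simplices of $F$ contained in $h_2(U_s)$. It contains every blue simplex of $F$, and $F\setminus F_0$ is finite.

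Let $\theta:M\to[0,1]$ be linear on the simplices of $T'$, equal to $0$ at blue vertices and $1$ at red ones. The closed set $C_1$ misses $A=\theta^{-1}(1)$. Hence for some $c\in(0,1)$,
\[
C_1\subseteq Y:=|F_0|\cup\big(|F|\cap\{\theta\le c\}\big).
\]
The polyhedron $Y$ collapses to $|F_0|$. Indeed, take the simplices $\Delta\in F\setminus F_0$ having vertices of both colors, in order of decreasing dimension, and collapse the cell $\Delta\cap\{\theta\le c\}$ from its free face $\Delta\cap\{\theta=c\}$. Lemma \ref{l:sta}(1) gives a push $h_3$ with $C_1\subseteq h_3h_2(U_s)$. Therefore
\[
M\setminus V\subseteq h_1^{-1}h_3h_2(U_s).
\]
Using a connection on the principal bundle over $M$, lift $h_1^{-1}h_3h_2$ to an equivariant push $\psi$ of $O\setminus(R\cup\oB_r)$. Then $\psi(B_s)$ contains $C\setminus(R\cup\oB_r)$. The remaining points of $C$ lie in $B_s$ and are fixed by $\psi$.
\end{proof}

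\subsection{Induction on the matrix size}

The two hypotheses of Lemma \ref{l:top} that involve reducible tuples are supplied by the lower levels.

\begin{prop}\label{p:ind}
Let $\cO_f$ be admissible, let $0<r<s$, and suppose $\oB_s\Subset\cO_f$. For every $n$ and every compact $C\subseteq\cO_f(n)$ there is $\gamma\in\cG$ with
\begin{equation}\label{e:good}
\gamma=\id\ \text{ on }\oB_r,\qquad\gamma(\oB_s)\Subset\cO_f,
\end{equation}
such that $C\subseteq\gamma(B_s)$.
\end{prop}

\begin{proof}
It suffices to find an equivariant push $\psi$ of $\cO_f(n)\setminus(R_n\cup\oB_r)$ with $C\subseteq\psi(B_s(n))$. Indeed, the homeomorphisms of $\HH(n)$ form a topological group in the compact-open topology. So $\psi^{-1}(C)\subseteq B_s$ is an open condition, and Lemma \ref{l:ext} with $K=\oB_s$ produces $\gamma$. We argue by induction on $n$, for all admissible sets simultaneously.

Let $n=1$. By (A2) there is a field $\xi$, compactly supported in $\cO_f(1)\setminus\{0\}$, such that $(\exp\xi)(B_s(1))\supseteq C\cup\oB_s(1)$; take a suitable radial field on $\R^g$. Let $\kappa$ be a push of $B_s(1)$ that moves $\oB_r(1)$ off the support of $\xi$. Then $\psi=\kappa^{-1}\circ\exp\xi\circ\kappa$ is a push of $\cO_f(1)\setminus\oB_r$. Since $\kappa$ preserves both $B_s(1)$ and $C\cup\oB_s(1)$, we have $C\subseteq\psi(B_s(1))$.

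Let $n\ge2$, and write $R=R_n$ and $O=\cO_f(n)$.

\smallskip
\emph{Claim 1. For every compact $E\subseteq O$ there is $\gamma\in\cG$ satisfying \eqref{e:good} with $E\cap R\subseteq\gamma(B_s)$.}

We may assume that $E$ is invariant. Pad each proper direct summand $X$ of a point of $E$ with zeros, to get a tuple $X\oplus0$ of size $n-1$. By (A1) these tuples form a compact subset of $\cO_f(n-1)$. Let $\gamma$ be given for this set by the induction hypothesis. Since $\gamma^{-1}$ is a free map, $\|\gamma^{-1}(X)\|<s$ for all such $X$, and hence for all points of $E\cap R$.

\smallskip
\emph{Claim 2. The inclusion $B_s(n)\setminus R\to O\setminus R$ induces an isomorphism in homology.}

Since $R$ is a cone, the open inclusion $B_r\cap R\subseteq B_s\cap R$ induces an isomorphism in compactly supported cohomology $H_c^*$. If $\gamma\in\cG$ satisfies \eqref{e:good}, it carries this inclusion to $B_r\cap R\subseteq\gamma(B_s)\cap R$, which therefore has the same property. The sets $\gamma(B_s)\cap R$ are relatively compact in $O$. So by Claim 1, $O\cap R$ is the union of an increasing sequence of them. As $H_c^*$ commutes with increasing unions of open sets, $H_c^*(B_r\cap R)\to H_c^*(O\cap R)$ is an isomorphism. Hence so is $H_c^*(B_s\cap R)\to H_c^*(O\cap R)$.

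For open $W\subseteq\HH(n)$, Alexander--Lefschetz duality gives
\[
H_i(W,W\setminus R)\cong H_c^{gn^2-i}(W\cap R),
\]
naturally with respect to inclusions. Both $B_s(n)$ and $O$ are contractible, so the five lemma proves the claim.

\smallskip
By (A3) we may enlarge $C$ so that it is invariant, contains $\oB_r(n)$, and has simply connected complement in $O$. Let $\gamma_1$ be given by Claim 1 for $E=C$. If $\gamma_2$ solves the problem for the admissible set $\gamma_1^{-1}(\cO_f)$ and the compact set $\gamma_1^{-1}(C)$, then $\gamma_1\circ\gamma_2$ solves the original one. So we may also assume $C\cap R\subseteq B_s$. Claim 2 holds for the new admissible set as well, and Lemma \ref{l:top} provides $\psi$.
\end{proof}

\subsection{Completion of the proofs}\label{ss:end}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)} in Theorem \ref{t:main}]
By Lemma \ref{l:adm}, $\cO_f$ is admissible. Cover it by compact subsets $C_1,C_2,\dots$, each lying in a single level. Let $\phi_1=\ve\id$, with $\ve$ so small that $\phi_1(\oB_1)\Subset\cO_f$.

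Given $\phi_k\in\cG$ with $\phi_k(\oB_k)\Subset\cO_f$, choose $s>k$ with $\phi_k(\oB_s)\Subset\cO_f$. Apply Proposition \ref{p:ind} to $\phi_k^{-1}(\cO_f)$, with $r=k$ and $C=\phi_k^{-1}(C_k)$, to obtain $\gamma$. Let $\tau$ be an odd diffeomorphism of $\R$ that is the identity on $[-k,k]$ and has $\tau(k+1)=s$. Then $\phi_{k+1}=\phi_k\circ\gamma\circ\tau$ agrees with $\phi_k$ on $\oB_k$, and
\[
C_k\subseteq\phi_{k+1}(\oB_{k+1})\Subset\cO_f.
\]
Proposition \ref{p:entire} now yields a parametrization.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:contr}]
Adjoining $k$ variables replaces $\cO_f(n)$ by $\cO_f(n)\times\R^{kn^2}$, so contractibility is necessary. A product of two contractible open manifolds of positive dimension is diffeomorphic to Euclidean space if its dimension is at least five \cite[Section 5]{Sta}. With $k=2$ this covers every case except $n=1$ and $g\le2$, where a contractible open subset of $\R^g$ is already diffeomorphic to $\R^g$. Now apply Theorem \ref{t:main}.
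\end{proof}

\section{Examples}\label{s:ex}

\subsection{A convexifiable set with no complex analytic convexification}

Let $g=2$, write $Z=X_1+iX_2$, and consider the set of almost normal matrices
\[
\cO=\{Z:\|Z\|<2,\ \|Z^*Z-ZZ^*\|<1\}.
\]
It has the form $\{q\prec I\}$ with $q$ homogeneous of degree two. By Corollary \ref{c:poly} it has a uniform parametrization.

On the other hand, the $4\times4$ weighted shifts with weights $a,b,c$ that lie in $\cO$ form the star-shaped Reinhardt domain
\[
|a|<1,\qquad|c|<1,\qquad\big||a|^2-|b|^2\big|<1,\qquad\big||b|^2-|c|^2\big|<1.
\]
It contains points with $(|a|^2,|b|^2,|c|^2)=(\frac23,\frac43,\frac23)$, but none with $(0,\frac43,0)$. A pseudoconvex Reinhardt domain containing the origin is complete, so $\cO(4)$ is not pseudoconvex. Hence no proper holomorphic map, free or not, takes $\cO(4)$ into a convex domain.

\subsection{No fixed number of levels suffices}

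Let $g=4$, $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$. Let $s(z_1,z_2)$ be a nonzero homogeneous polynomial identity for $N\times N$ matrices, and put $f=1-s$. Then $\cO_f(n)=\HH(n)$ for $n\le N$. For large $n$, the determinant of $f$ is a nonconstant holomorphic polynomial; see the proof of \cite[Proposition 2.4]{HKMV}. So $\cO_f(n)$ is the complement of a nonempty complex hypersurface and is not simply connected. Thus condition (i) of Theorem \ref{t:main} cannot be restricted to a finite set of levels independent of $f$.

\end{document}
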